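# The dimension of the space of local unitary classes of k-uniform and absolutely maximally entangled states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orthogonal arrays are known to produce infinitely many local unitary (LU) classes of $k$-uniform and absolutely maximally entangled (AME) states. This paper determines how many continuous parameters the set of all classes has. Let $k\ge2$, and let $M$ be the dimension of the space of $k$-local operators on $N$ parties with $d$ levels. We show that the LU classes of $k$-uniform states form a space of real dimension exactly $2d^N-M-1-N(d^2-1)$. This holds for prime powers $d$ when $2M<d^N$, and for arbitrary $d$ when $3000\,M\ln(2d^N)\le d^N$. In particular, it holds for AME states of any odd number $N\ge5$ of parties in every sufficiently large local dimension. The dimension then exceeds $d^N$, whereas states constructed from arrays have fewer than $d^{N-k}$ parameters. In prime power dimension, the same expression is a lower bound near every $k$-uniform stabilizer state.

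## 1 Introduction

Entanglement shared by many parties is a resource for communication and computation, and it is natural to ask how many different forms this resource takes. The question is especially delicate for $k$-uniform states, in which every group of $k$ parties is maximally mixed, because these marginals do not distinguish one state from another. The extreme case $k=\lfloor N/2\rfloor$ gives the absolutely maximally entangled states, denoted AME$(N,d)$. They are used in secret sharing [1], error correction [2] and holography [3]. Many are constructed from orthogonal arrays [4], and their existence has recently been established in many composite dimensions [5, 6].

For $k$-uniform states, equivalence under stochastic local operations and classical communication (SLOCC) coincides with local unitary (LU) equivalence [7, 8]. It is therefore enough to study LU classes.

Burchardt and Raissi [8] obtained infinitely many classes from minimal support AME states of six or more parties, and Rather *et al.* [9] did so for four parties and $d\ge4$. The work closest to ours is that of Ramadas and Lakshminarayan [10]. They proved that an irredundant orthogonal array with $r>Nd-(N-1)$ rows yields infinitely many classes of $k$-uniform states, and that AME$(5,d)$ has infinitely many classes for every $d$. More recently, Tan [11] classified the five-qubit AME states, and Pandya [6] found both continuous families and isolated states among AME states with $d=6$.

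For $k=1$, which includes AME$(3,d)$, the dimension of the space of all classes was found by Bryan *et al.* [12]. Their method rests on the fact that the one-party marginals form a moment map of the LU group, and it does not apply to larger marginals. To our knowledge, for $k\ge2$ the dimension has been known only in a few small cases.

Subtracting the numbers of equations and symmetries from the number of unknowns suggests the value

$$
\mu=2d^N-M-1-N(d^2-1),\qquad M=\sum_{j=0}^k\binom Nj(d^2-1)^j. \tag{1}
$$

This count alone bounds the dimension in neither direction. The equations may be dependent, and, being real, they may have far fewer solutions than expected. For five qubits with $k=2$, for example, $\mu=-58$ although there are infinitely many classes.

In this study we prove that (1) is the exact dimension in a wide range (Theorem 2). No orthogonal array is assumed. Section 3 gives the upper bound. Section 4 gives the lower bound for prime powers by a Borsuk–Ulam type argument, and Section 5 gives it for general $d$. Sections 6 and 7 combine these results and apply them to AME states.

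## 2 Preliminaries and definitions

### 2.1 k-uniform and AME states

Let $V=(\mathbb C^d)^{\otimes N}$ and $D=d^N$. Throughout, $k\ge2$. We write $|v|$ for the norm of a vector and $\|A\|$ for the operator norm. Operators also carry the inner product $\langle A,B\rangle_2=\operatorname{Tr}(A^\dagger B)/D$ and its norm $\|A\|_2$.

The Weyl operators $W_x$, $x\in(\mathbb Z_d^2)^N$, are tensor products of powers of the shift and clock matrices. They form an orthonormal basis of unitaries, commute up to phases, and satisfy

$$
D^{-2}\sum_x W_x^\dagger AW_x=\frac{\operatorname{Tr}A}{D}\,\mathbb 1. \tag{2}
$$

Let $\mathcal B$ be the set of labels $x$ for which $W_x$ acts on at most $k$ parties, so that $|\mathcal B|=M$. The complex span $\mathcal L$ of these $W_x$ is the space of $k$-local operators. Its traceless Hermitian elements form a real space $L$ of dimension $M-1$.

**Definition 1.** A unit vector $\psi\in V$ is *$k$-uniform* if $\langle\psi|E|\psi\rangle=0$ for every $E\in L$. Equivalently, all its $k$-party marginals are maximally mixed. The set of these vectors is denoted by $Z$.

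**Definition 2.** A vector $\psi$ is *regular* if $A\psi\ne0$ for every nonzero $A\in\mathcal L$.

The set $Z$ is defined by $M$ real equations, including normalization. Their gradients are the vectors $2E\psi$, where $E$ runs over a Hermitian basis of $\mathcal L$. These are independent when $\psi$ is regular. Hence the regular points of $Z$, if there are any, form a manifold of dimension $2D-M$.

### 2.2 LU equivalence and invariants

The LU classes are the orbits of $G=U(1)\times SU(d)^N$. Since $G$ is compact, finitely many real polynomial invariants separate its orbits. They identify the space of classes $\mathcal M=Z/G$ with a semialgebraic set. Its dimension is the largest number of LU invariants that are algebraically independent on $Z$. We use the standard dimension theory of semialgebraic sets [13].

**Lemma 1.** *If $Y\subseteq Z$ is semialgebraic, its image in $\mathcal M$ has dimension at least $\dim Y-1-N(d^2-1)$. Equality holds if $Y$ is nonempty and $G$-invariant.*

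*Proof.* An element of the Lie algebra of $G$ acts as $i(c+\sum_jh_j)$, where $c$ is real and $h_j$ is traceless Hermitian on party $j$. For a 2-uniform $\psi$,

$$
\Big|\Big(c+\sum_jh_j\Big)\psi\Big|^2=c^2+\sum_j\|h_j\|_2^2 .
$$

Thus stabilizers are finite, and every orbit in $Z$ has dimension $1+N(d^2-1)$. The claim follows from the fibre dimension theorem. ∎

### 2.3 Irredundant orthogonal arrays

An $\mathrm{IrOA}(r,N,d,k)$ is an $r\times N$ array on $d$ symbols with two properties. Any $k$ columns show all $k$-tuples equally often, and any $N-k$ columns have distinct rows. In particular, $r\le d^{N-k}$. If $s_1,\dots,s_r$ are the rows, then every state $r^{-1/2}\sum_je^{i\theta_j}|s_j\rangle$ is $k$-uniform [4].

The diagonal subgroup of $G$ preserves this family and acts with finite stabilizers. The family therefore has at most

$$
r-N(d-1)-1\;\le\; d^{N-k}-N(d-1)-1 \tag{3}
$$

parameters up to LU equivalence. The criterion of [10] is precisely that the left side be positive. There are finitely many arrays for given $N,d,k$, so the right side also bounds the dimension of all these families taken together.

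## 3 An upper bound on the number of parameters

The equations defining $Z$ can become dependent only where a nonzero $k$-local operator annihilates the state. We control this by showing that $k$-local operators of small rank are scarce.

**Lemma 2.** *The set $R_r=\{A\in\mathcal L:\operatorname{rank}A=r\}$ has complex dimension at most $2Mr/D$.*

*Proof.* Let $A$ be a smooth point of a component of $R_r$ of largest dimension, and let $T\subseteq\mathcal L$ be the tangent space there. Let $P$ and $Q$ be the orthogonal projectors onto $\operatorname{im}A$ and $(\ker A)^\perp$. Both have rank $r$.

A tangent vector $C$ to the manifold of rank $r$ matrices maps $\ker A$ into $\operatorname{im}A$. Thus every $C\in T$ satisfies $(\mathbb 1-P)C(\mathbb 1-Q)=0$, and so

$$
\|C\|_2^2=\|PC\|_2^2+\|(\mathbb 1-P)CQ\|_2^2\le\|PC\|_2^2+\|CQ\|_2^2 .
$$

Sum this over an orthonormal basis of $T$, and enlarge the sum on the right to an orthonormal basis of $\mathcal L$. The enlarged sum is the trace of a Hermitian form, so it can be evaluated in the Weyl basis. This gives

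$$
\dim T\le\sum_{x\in\mathcal B}\big(\|PW_x\|_2^2+\|W_xQ\|_2^2\big)=\frac{2Mr}{D}.\qquad∎
$$

We now treat $\psi$ and $\bar\psi$ as independent variables. Stratifying the resulting bilinear system by rank is a familiar technique, used for instance for quiver moment maps [14].

**Proposition 1.** *Suppose $2M<D$.*

1. *The non-regular points of $Z$ form a set of dimension at most $2D-M-1$.*
2. *A polynomial in $\psi,\bar\psi$ that vanishes on a semialgebraic subset of $Z$ of dimension $2D-M$ vanishes on all of $Z$.*

*Proof.* Consider the complex variety

$$
X=\{(v,w)\in\mathbb C^D\times\mathbb C^D:\ w^{\mathsf T}W_xv=\delta_{x,0}\ \text{ for all }x\in\mathcal B\}.
$$

Let $V_a$ be the set of $v$ for which $\{A\in\mathcal L:Av=0\}$ has dimension $a$. Let $X_a$ be the part of $X$ with $v\in V_a$. For $v\in V_a$, the equations for $w$ are linear of rank $M-a$. Hence

$$
\dim X_a\le\dim V_a+D-M+a. \tag{4}
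$$

To bound $\dim V_a$, let $I=\{(v,A):0\neq A\in\mathcal L,\ Av=0\}$. Projecting to $A$ and using Lemma 2 gives

$$
\dim I\le\max_{1\le r\le D}\Big(\frac{2Mr}{D}+D-r\Big)<D .
$$

Projecting to $v$ instead gives $\dim V_a+a\le D-1$ for every $a\ge1$ with $V_a$ nonempty. By (4), the Zariski closed set $X\setminus X_0$ has dimension at most $2D-M-1$.

The same estimate shows that the Zariski open set $V_0$ is nonempty. The set $X_0$ is a bundle of affine spaces of dimension $D-M$ over $V_0$, so it is irreducible of dimension $2D-M$. Since $X$ is defined by $M$ equations, each of its components has dimension at least $2D-M$. No component can therefore lie in $X\setminus X_0$. It follows that $X$ is irreducible of dimension $2D-M$.

In the coordinates $(v+w)/2$ and $(v-w)/2i$, the real points of $X$ are exactly the pairs $(\psi,\bar\psi)$ with $\psi\in Z$. The complex Zariski closure of a real semialgebraic set of dimension $m$ has complex dimension $m$. The non-regular points lie in $X\setminus X_0$, which proves the first claim. A subset of $Z$ of dimension $2D-M$ has Zariski closure $X$, by irreducibility, which proves the second. ∎

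## 4 LU equivalence classes near stabilizer states

Let $d=p^m$ with $p$ prime, and regard each party as $m$ systems with $p$ levels. A *stabilizer state* is the unique vector, up to a scalar, fixed by a group $S\cong\mathbb Z_p^{Nm}$ of commuting Pauli operators on these systems [15]. The Pauli operators acting on at most $k$ parties form another basis of $\mathcal L$.

A stabilizer state need not be regular. Indeed, an element of $S$ acting on between $1$ and $2k$ parties provides two different $k$-local operators with the same action on the state. The implicit function theorem is then unavailable. In its place we use the following theorem of Marzantowicz, de Mattos and dos Santos [16, Theorem 2.1]; see also [17].

> **Bourgin–Yang theorem.** Let $U$ and $W$ be real orthogonal representations of $\mathbb Z_p^n$ with no nonzero fixed vectors, and let $\dim U>\dim W$. Then the zero set of any continuous equivariant map from the unit sphere of $U$ to $W$ has covering dimension at least $\dim U-\dim W-1$.

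**Theorem 1.** *Let $d$ be a prime power and suppose $\mu>0$. Let $\psi_0$ be a $k$-uniform stabilizer state. Then every neighbourhood of $\psi_0$ in $Z$ contains a semialgebraic set of dimension at least $2D-M$. The LU classes of its members form a set of dimension at least $\mu$.*

*Proof.* The stabilizer group $S$ acts on $U=\psi_0^\perp$, which has real dimension $2D-2$ and no nonzero fixed vector.

The group also acts on $L$ by conjugation, and it multiplies each Pauli operator by a character. If this character is trivial, the operator commutes with $S$. It then has $\psi_0$ as an eigenvector, so its expectation value has modulus one. By $k$-uniformity, this cannot happen for a non-identity Pauli operator on at most $k$ parties. Hence $L$ has no nonzero fixed vector either.

Define the quadratic map $\Phi:V\to L$ by

$$
\langle\Phi(v),E\rangle_2=\langle v|E|v\rangle\qquad(E\in L).
$$

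It satisfies $\Phi(sv)=s\Phi(v)s^\dagger$ for $s\in S$. Since $s\psi_0=\psi_0$, the map $u\mapsto\Phi(\psi_0+u)$ from $U$ to $L$ is equivariant. By the Bourgin–Yang theorem, its zero set on each sphere $|u|=t>0$ has dimension at least

$$
(2D-2)-(M-1)-1=2D-M-2\ge0 .
$$

Here covering dimension and semialgebraic dimension agree, because compact semialgebraic sets can be triangulated.

Letting $t$ range over an interval $(0,\rho)$ shows that

$$
Y_\rho=\{u\in U:0<|u|<\rho,\ \Phi(\psi_0+u)=0\}
$$

has dimension at least $2D-M-1$. For a phase $z$, the map

$$
(z,u)\mapsto z\,\frac{\psi_0+u}{|\psi_0+u|}
$$

is injective and semialgebraic, and it takes values in $Z$ when $u\in Y_\rho$. Taking $\rho$ small and $z$ in a short arc around $1$ gives the required set. The last assertion follows from Lemma 1. ∎

The starting point $\psi_0$ is supplied by the usual quantum Gilbert–Varshamov argument [18], which we recall.

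**Lemma 3.** *If $d$ is a prime power and $M\le D$, a $k$-uniform stabilizer state exists.*

*Proof.* Every Lagrangian subspace of the space $\mathbb F_p^{2Nm}$ of Pauli labels defines a stabilizer state. The Pauli operators with labels outside the subspace have zero expectation in that state.

The symplectic group is transitive on nonzero labels. A uniformly random Lagrangian subspace therefore contains a given nonzero label with probability $(D-1)/(D^2-1)=1/(D+1)$. Since $M-1<D+1$, some Lagrangian subspace contains no nonzero label supported on at most $k$ parties. ∎

## 5 Regular states in arbitrary local dimension

When $d$ is not a prime power, the group of Section 4 is not available. We instead locate a regular point of $Z$ directly.

Barvinok and Rudelson [19] gave a general criterion for systems of real quadratic equations to be solvable. For a dimension count, however, the equations must also be independent at the solution. We obtain such a solution from the Lagrangian dual of the nearest point problem for quadrics (see [20]), applied to a Gaussian vector. We need the following combination of two standard inequalities.

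**Lemma 4.** *Let $g$ be a standard Gaussian vector in $\mathbb R^n$ and let $f:\mathbb R^n\to\mathbb R^{n'}$ be $c$-Lipschitz. Let $F$ be a polynomial map from $\mathbb R^{n'}$ to Hermitian $m\times m$ matrices, with partial derivatives $F_j$. Then*

$$
\mathbb E\big\|F(f(g))-\mathbb EF(f(g))\big\|\le\frac{\pi c}{2}\sqrt{2\ln(2m)}\;\mathbb E\Big\|\sum_jF_j(f(g))^2\Big\|^{1/2}.
$$

*Proof.* Let $J$ be the Jacobian of $f$ at $g$, which exists almost everywhere, and let $g'$ be an independent copy of $g$. The Maurey–Pisier inequality [21, Theorem 2.2] bounds the left side by

$$
\frac\pi2\,\mathbb E\Big\|\sum_j(Jg')_jF_j(f(g))\Big\| .
$$

Fix $g$, and let $\gamma$ be a standard Gaussian vector in $\mathbb R^{n'}$. Since $\|J\|\le c$, the vector $c\gamma$ is distributed as $Jg'$ plus an independent centred Gaussian vector. By Jensen's inequality, replacing $Jg'$ with $c\gamma$ can only increase the expectation. Finally, fixed Hermitian $m\times m$ matrices $A_j$ satisfy [22, Theorem 4.1.1]

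$$
\mathbb E\Big\|\sum_j\gamma_jA_j\Big\|\le\sqrt{2\ln(2m)}\,\Big\|\sum_jA_j^2\Big\|^{1/2}.\qquad∎
$$

**Proposition 2.** *If $\varepsilon:=M\ln(2D)/D\le1/3000$, then $Z$ contains a regular point.*

*Proof.* Let $K=\{H\in L:\|H\|\le\frac12\}$. For $g\in V$, choose $H\in K$ minimizing $\langle g|(\mathbb 1-H)^{-1}|g\rangle$, and put $\psi=(\mathbb 1-H)^{-1}g$. Differentiating along segments in $K$ gives

$$
\langle\psi|(H'-H)|\psi\rangle\ge0\qquad\text{for all }H'\in K. \tag{5}
$$

If $\|H\|<\frac12$, then $H$ is interior to $K$, and (5) forces $\langle\psi|E|\psi\rangle=0$ for all $E\in L$. It is therefore enough to find $g$ for which $\psi$ is regular and $\|H\|<\frac12$.

*Step 1: Lipschitz estimates.* Take two such triples $(g,H,\psi)$ and $(g',H',\psi')$. Put $u=\psi'-\psi$ and $\Delta=H'-H$. Then

$$
g'-g=\Big(\mathbb 1-\frac{H+H'}2\Big)u-\frac12\Delta(\psi+\psi').
$$

Applying (5) to both triples gives

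$$
\operatorname{Re}\langle u|\Delta|\psi+\psi'\rangle=\langle\psi'|\Delta|\psi'\rangle-\langle\psi|\Delta|\psi\rangle\le0 .
$$

Hence $\operatorname{Re}\langle u|g'-g\rangle\ge\frac12|u|^2$. Together with the identity $\Delta\psi=(\mathbb 1-H')u-(g'-g)$, this yields

$$
|\psi'-\psi|\le2|g'-g|,\qquad|\Delta\psi|\le4|g'-g|. \tag{6}
$$

Thus $\psi=\psi(g)$ does not depend on the choice of minimizer and is 2-Lipschitz. The minimizer $H=H(g)$ is unique whenever $\psi(g)$ is regular. Since $K$ is invariant under Weyl conjugation, $\psi(W_xg)=W_x\psi(g)$. At regular points we also have $H(W_xg)=W_xH(g)W_x^\dagger$.

*Step 2: regularity.* Let $g$ be standard Gaussian in $V\cong\mathbb R^{2D}$. From $|g|\le\frac32|\psi|$ we get

$$
\sigma^2:=\mathbb E|\psi|^2\ge 8D/9 .
$$

Define the $M\times M$ Gram matrix $\Gamma_{xy}=\langle W_x\psi|W_y\psi\rangle$, for $x,y\in\mathcal B$. If $A=\sum_ya_yW_y$, then $|A\psi|^2=a^\dagger\Gamma a$ and $\|A\|_2=|a|$. The law of $\psi$ is Weyl invariant, so (2) gives $\mathbb E|\psi\rangle\langle\psi|=\sigma^2\mathbb 1/D$. Consequently $\mathbb E\Gamma=\sigma^2\mathbb 1$.

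Let $e_1,\dots,e_D$ be an orthonormal basis of $V$, and set $(Y_j)_{xy}=\langle W_x\psi|W_ye_j\rangle$. As a function of $\psi$, the matrix $\Gamma$ has derivatives $Y_j+Y_j^\dagger$ and $i(Y_j-Y_j^\dagger)$ in the directions $e_j$ and $ie_j$. The sum of the squares of all these derivatives is

$$
2\sum_j\big(Y_jY_j^\dagger+Y_j^\dagger Y_j\big).
$$

Unitarity of the $W_y$ gives $\sum_jY_jY_j^\dagger=M\Gamma$. For the other term,

$$
\sum_j|Y_ja|^2=\sum_{x\in\mathcal B}|A^\dagger W_x\psi|^2=\sum_{x\in\mathcal B}|W_x^\dagger A^\dagger W_x\psi|^2\le M\|\Gamma\|\,|a|^2,
$$

because $W_x^\dagger A^\dagger W_x$ lies in $\mathcal L$ and has 2-norm $|a|$. The sum of squares therefore has norm at most $4M\|\Gamma\|$.

Put $\eta=\mathbb E\|\Gamma-\sigma^2\mathbb 1\|/\sigma^2$, so that $\mathbb E\|\Gamma\|\le\sigma^2(1+\eta)$. Lemma 4 with $c=2$ and $m=M\le D$ gives

$$
\frac{\eta^2}{1+\eta}\le\frac{8\pi^2M\ln(2M)}{\sigma^2}\le9\pi^2\varepsilon<0.03 .
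$$

Hence $\eta<0.2$. By Markov's inequality, the Weyl invariant set

$$
\Omega=\{g:\|\Gamma-\sigma^2\mathbb 1\|\le\tfrac34\sigma^2\}
$$

has probability greater than $0.73$. On $\Omega$ we have $|A\psi|\ge\frac\sigma2\|A\|_2$ for all $A\in\mathcal L$. In particular, $\psi$ is regular there.

*Step 3: the minimizer is interior.* By (6) and the last inequality, $H(g)$ is $(8/\sigma)$-Lipschitz from $\Omega$ to $(L,\|\cdot\|_2)$. Kirszbraun's theorem [23] extends it to a map $H_1:V\to L$ with the same Lipschitz constant. Define

$$
\widetilde H(g)=D^{-2}\sum_xW_x^\dagger H_1(W_xg)W_x .
$$

This map is again $(8/\sigma)$-Lipschitz and agrees with $H$ on $\Omega$. By (2), it has mean zero.

An orthonormal basis $E_j$ of $L$ is related by a unitary change of basis to the operators $W_x$ with $0\ne x\in\mathcal B$. Therefore $\sum_jE_j^2=(M-1)\mathbb 1$. Lemma 4, with $F$ the inclusion of $L$ in the Hermitian $D\times D$ matrices, now gives

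$$
\mathbb E\|\widetilde H\|\le\frac{4\pi}{\sigma}\sqrt{2M\ln(2D)}\le6\pi\sqrt\varepsilon<0.35 .
$$

Thus $\|\widetilde H\|\ge\frac12$ has probability less than $0.7$. Since $\Omega$ has larger probability, some $g\in\Omega$ satisfies $\|H(g)\|<\frac12$. For this $g$, the vector $\psi/|\psi|$ is a regular point of $Z$. ∎

## 6 The dimension of the space of LU equivalence classes

**Theorem 2.** *Let $k\ge2$, and let $M$ and $\mu$ be as in (1). Assume one of the following conditions:*

- *(a) $d$ is a prime power and $2M<d^N$;*
- *(b) $d\ge2$ is arbitrary and $3000\,M\ln(2d^N)\le d^N$.*

*Then the following statements hold.*

1. *The LU classes, and hence the SLOCC classes, of $k$-uniform states form a space of real dimension exactly $\mu$.*
2. *The regular $k$-uniform states form a nonempty manifold of dimension $2d^N-M$. The remaining $k$-uniform states form a set of smaller dimension.*
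3. *A polynomial identity in $\psi,\bar\psi$ that holds on a nonempty open subset of this manifold holds for every $k$-uniform state.*

*Proof.* In both cases $2M<D$, so Proposition 1 applies. Moreover, $1+N(d^2-1)\le M$ gives $\mu\ge2D-2M>D$.

In case (a), Lemma 3 and Theorem 1 give $\dim Z\ge2D-M$. By Proposition 1, the non-regular points cannot account for this dimension, so a regular point exists. In case (b), Proposition 2 supplies a regular point.

The second statement now follows from Section 2.1 and Proposition 1. In particular, $\dim Z=2D-M$, and Lemma 1 gives the first statement. The third is the second part of Proposition 1. ∎

By the third statement, any polynomial LU invariant that separates some two $k$-uniform states is non-constant near every regular one. Also, since $\mu>d^N$, the bound (3) shows that the classes obtained from arrays form a subset of much smaller dimension.

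**Corollary 1.** *The conclusions of Theorem 2 hold in each of the following cases.*

1. *$N>2k$, and $d$ is a prime power with $d\ge2\binom Nk$.*
2. *$N>2k$, and $d$ is any integer with $d\ge10^4N^22^N$.*
3. *$d\ge 2$ and $\delta<\delta_d$ are fixed, $2\le k\le\delta N$, and $N$ is sufficiently large. Here $\delta_d\in(0,\frac12)$ is the solution of*

$$
-\delta\ln\delta-(1-\delta)\ln(1-\delta)+\delta\ln(d^2-1)=\ln d. \tag{7}
$$

*Proof.* The space $\mathcal L$ is a sum of $\binom Nk$ subspaces of dimension $d^{2k}$, all containing the identity. For $N>2k$ this gives $M<\binom Nkd^{N-1}$, which proves the first case.

For the second case, $\binom Nk\le2^{N-1}$ shows that condition (b) follows from $1500\,N2^N\ln(2d)\le d$. At $d=10^4N^22^N$ we have $\ln(2d)\le4N$, because $N\ge5$. The inequality therefore holds at this value of $d$, and it persists because $\ln(2d)/d$ is decreasing.

In the third case, the entropy bound for Hamming balls shows that $N^{-1}\ln M$ is at most the left side of (7). Hence $M/d^N$ decays exponentially in $N$, and condition (b) holds for large $N$. ∎

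As an illustration, take $k=2$ and $d=2$. Then $M=1+3N+9\binom N2$, and condition (a) holds for all $N\ge10$. The 2-uniform states of $N\ge10$ qubits thus have exactly

$$
2^{N+1}-2-6N-9\binom N2
$$

parameters up to LU equivalence. For ten qubits this number is $1581$, while (3) allows at most $245$.

## 7 LU equivalence classes of AME(5,d) and AME(7,d) states

For odd $N=2k+1\ge5$, Corollary 1 determines the dimension of the space of AME$(N,d)$ classes for all sufficiently large $d$. For fixed $N$, it equals

$$
2d^N-\binom Nkd^{N-1}+O(d^{N-3}).
$$

We record the first two cases explicitly.

**Theorem 3.** *The space of LU classes of AME$(5,d)$ states has dimension exactly*

$$
\mu_5(d)=2d^5-10d^4+10d^2-2
$$

*for all prime powers $d\ge23$ and all integers $d\ge3\cdot10^6$. Its dimension is at least $\mu_5(d)$ for all prime powers $d\ge5$.*

**Theorem 4.** *The space of LU classes of AME$(7,d)$ states has dimension exactly*

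$$
\mu_7(d)=2d^7-35d^6+84d^4-77d^2+26
$$

*for all prime powers $d\ge71$ and all integers $d\ge2\cdot10^7$. Its dimension is at least $\mu_7(d)$ for all prime powers $d\ge19$.*

*Proof of Theorems 3 and 4.* For $N=5$ we have $M=10d^4-15d^2+6$, and for $N=7$ we have $M=35d^6-84d^4+70d^2-20$. Substituting in (1) gives the two polynomials.

The exact statements for prime powers follow from the first case of Corollary 1. For general $d$, condition (b) follows from $d\ge30000\ln(2d^5)$ when $N=5$, and from $d\ge105000\ln(2d^7)$ when $N=7$. Both inequalities hold in the stated ranges.

For the lower bounds, Reed–Solomon codes give stabilizer AME$(N,d)$ states for all prime powers $d\ge N-1$ [24]. Since $\mu_5(d)>0$ for $d\ge5$ and $\mu_7(d)>0$ for $d\ge19$, Theorem 1 applies. ∎

## 8 Conclusions

The existence of infinitely many LU classes of $k$-uniform states has been sharpened to an exact parameter count, under either condition of Theorem 2 and without assuming an orthogonal array. The result covers AME states of every odd number $N\ge5$ of parties in all large local dimensions. In prime power dimension, it was also shown that no $k$-uniform stabilizer state is isolated up to LU equivalence when $\mu>0$. Table 1 compares these results with the array construction.

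| States | Parameters from arrays, by (3) | Parameters of all LU classes |
|---|---|---|
| 2-uniform, ten qubits | at most $245$ | exactly $1581$ |
| AME$(5,5)$ | at most $104$ | at least $248$ |
| AME$(5,7)$ | at most $312$ | at least $10\,092$ |
| AME$(5,23)$ | at most $12\,056$ | exactly $10\,079\,564$ |
| AME$(N,d)$, odd $N\ge5$, large $d$ | fewer than $d^{(N+1)/2}$ | exactly $\mu\sim2d^N$ |

*Table 1. Numbers of real parameters up to LU equivalence.*

The method says nothing when $\mu\le0$. This includes AME states of an even number of parties, for which the criterion of [10] remains applicable. It also includes AME$(9,6)$, where isolated states do occur [6]. Two questions remain open. The first is whether the formula stays exact throughout the range $\mu>0$, for example for AME$(5,5)$. The second is whether, under the conditions of Theorem 2, every $k$-uniform state is a limit of regular ones. For stabilizer states in prime power dimension, this follows from Theorem 1 and Proposition 1.
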